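\documentclass[tightenlines,nofootinbib,11pt,notitlepage]{revtex4-1}

\usepackage{amsmath}
\newcommand{\UFive}{{$^{235}$U}}
\newcommand{\UEight}{{$^{238}$U}}
\newcommand{\PuNine}{{$^{239}$Pu}}
\newcommand{\PuOne}{{$^{241}$Pu}}

\begin{document}

\title{The reactor antineutrino bump -- separating all four isotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to divide the 5\,MeV bump in the reactor antineutrino
spectrum among \UFive, \UEight, {\PuNine} and {\PuOne} without
assuming the shape of any of their spectra. For the reactors, detector
and exposure with which Huber could separate {\UEight} from {\PuOne}
at only $1.3\,\sigma$, the method gives $7\,\sigma$. The same exposure
at four thermal reactors determines the four shares of the bump to
$\pm0.048$, $\pm0.086$, $\pm0.035$ and $\pm0.033$, including errors of
the fuel composition and energy scale. A lower bound valid for every
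unbiased analysis shows that this choice is optimal to within 9\%
among seven reactor types, and that no program of equal exposure at
highly enriched and ordinary low-enriched cores can match it for
plutonium. All sensitivities are analytic forecasts.
\end{abstract}


\maketitle

\section{Introduction}

Oscillation experiments, reactor safeguards and geoneutrino studies
all need the antineutrino spectrum of a reactor with a given fuel
composition. This spectrum is observed through inverse beta decay
(IBD),
\begin{equation}
\bar\nu_e+p\rightarrow n+e^+\,,
\end{equation}
and between about 5 and 7\,MeV it shows an excess over the shape
predicted by Huber~\cite{Huber11} and Mueller {\it et
al.}~\cite{Mueller11}. The origin of this bump is still unknown. The
candidates include the fast fission of \UEight, forbidden decays and
errors in the integral beta spectra~\cite{Hayes15}; for recent work on
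forbidden decays see Refs.~\cite{Alcala26,Xu26}. To test these
explanations one would like to know how much of the bump belongs to
each fissioning isotope.

Buck {\it et al.}~\cite{Buck} proposed to compare cores with highly
enriched (HEU) and low-enriched uranium (LEU), and identified the
energy scale as the main obstacle. Huber~\cite{Huber16} considered a
5\,ton detector running for one year at each of four reactors, with
the whole bump in a single isotope. He could separate every pair of
hypotheses at more than $3\,\sigma$, except {\UEight} and \PuOne. For
this pair the errors of the reference spectra limited him to
$1.3\,\sigma$. Errors of the fission fractions were left for later
study.

Since then the data have moved away from a single-isotope origin. A
double ratio of NEOS and Daya Bay data disfavors plutonium as the sole
source~\cite{Huber17}, and STEREO~\cite{STEREO} and
PROSPECT~\cite{PROSPECT} see the bump in pure \UFive. The amplitude
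ratio measured by PROSPECT translates into a {\UFive} share of
$0.45^{+0.20}_{-0.14}$. Fuel evolution~\cite{Sinev} gives access to
\PuNine, but with the full Daya Bay data set the bump in this isotope
remains below $2\,\sigma$, and the {\UEight} and {\PuOne} spectra have
to be constrained by a model~\cite{DYB25}. A run of one detector at
both an HEU and an LEU core has been proposed~\cite{PROSPECT2}. The
closest studies with more than two free isotopes are those of Gebre
{\it et al.}~\cite{Gebre} and Fujikake {\it et al.}~\cite{Fujikake}.
The latter includes mixed-oxide (MOX) and fast reactors, but both
concern the energy-integrated yields. We know of no measurement or
forecast in which the bump is free in all four isotopes.

In this paper we treat that problem. We construct an estimator for
each isotope which is unbiased for arbitrary spectral shapes, use it
to remove the degeneracy found in Ref.~\cite{Huber16}, and determine
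which reactors should be used. The statistical tools are classical:
event weights~\cite{Barlow}, projection on the complement of nuisance
directions~\cite{Neyman} and Elfving's theory of optimal
allocation~\cite{Elfving}. No simulation is used, and all numbers
follow by arithmetic from Tabs.~\ref{tab:spectra}
and~\ref{tab:reactors}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Neutrino yields}

Let $S_{Ij}$ be the number of detected events in energy bin $j$ per
fission of isotope $I$. We write $Y_I=\sum_jS_{Ij}$ for the total
yield and $p_{Ij}=S_{Ij}/Y_I$ for the shape. Isotopes are always listed
in the order \UFive, \UEight, \PuNine, \PuOne. As in
Ref.~\cite{Huber16}, the same detector design is used everywhere, the
$S_{Ij}$ do not depend on the reactor, and backgrounds and
oscillations are neglected. At a reactor $r$ with run-averaged fission
fractions $f_{rI}$ the events are distributed as
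\begin{equation}
\label{eq:mix}
p_{rj}=\sum_Ig_{rI}\,p_{Ij}\,,\qquad
g_{rI}=\frac{f_{rI}Y_I}{\bar Y_r}\,,\qquad
\bar Y_r=\sum_If_{rI}Y_I\,.
\end{equation}
Reactor power, distance, target mass and overall efficiency have
dropped out.

We give each event in bin $j$ a fixed weight $w_j$ and call $y_r$ the
mean weight of the $n_r$ events recorded at reactor $r$. For given
$n_r$ the events are independent draws from $p_r$, so that
\begin{equation}
\label{eq:mean}
\langle y_r\rangle=\sum_Ig_{rI}\,b_I\,,\qquad
b_I=\sum_jw_jp_{Ij}\,,\qquad
\mathrm{Var}\,y_r\le\frac1{n_r}\sum_jw_j^2p_{rj}\,.
\end{equation}
For four reactors with an invertible matrix $g$ we set $c=g^{-1}$ and
obtain
\begin{equation}
\label{eq:est}
\hat b_I=\sum_rc_{Ir}\,y_r\,,\qquad
\langle\hat b_I\rangle=b_I\,,\qquad
\mathrm{Var}\,\hat b_I=\sum_rc_{Ir}^2\,\mathrm{Var}\,y_r\,.
\end{equation}
These relations hold for any number of events and any four shapes. In
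particular, the shapes of the other three isotopes cancel exactly from
$\langle\hat b_I\rangle$.

The only external input is $g$. Suppose that the true values of
$f_{rI}Y_I$ differ from the assumed ones by factors
$1+\epsilon_{rI}$. Inserting them in Eq.~(\ref{eq:mix}) shifts the
mean weight by exactly
\begin{equation}
\label{eq:bias}
\delta y_r=\frac{\sum_Im_{rI}\,\epsilon_{rI}}{1+\sum_Ig_{rI}\,\epsilon_{rI}}\,,
\qquad m_{rI}=g_{rI}\Big(b_I-\sum_Jg_{rJ}b_J\Big)\,.
\end{equation}
Thus errors of the reactor model and of the total yields enter only
through the differences between the $b_I$.

\begin{table}[t]
\begin{tabular}{c|rrrr|rr|r}
$E$ [MeV]&\UFive&\UEight&\PuNine&\PuOne&$B$&$H$&$w$\\
\hline
2.25& 852& 983& 692& 828&0&&0\\
2.75&1553&2000&1218&1524&0&&0\\
3.25&2017&2782&1509&1963&0&&0\\
3.75&2152&3154&1512&2060&1&$-1822$&$-25$\\
4.25&1996&3110&1302&1866&7&$-250$&$-28$\\
4.75&1676&2757&1011&1515&39&720&$-3$\\
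5.25&1316&2240& 736&1131&89&1400&64\\
5.75& 985&1685& 515& 789&89&2245&89\\
6.25& 703&1178& 345& 516&39&2496&14\\
6.75& 464& 764& 214& 310&7&2154&$-71$\\
7.25& 265& 457& 112& 165&1&1771&$-125$\\
7.75& 116& 249&  43&  72&0&&0\\
\hline
$Y^0$&14095&21359&9209&12739&272&&\\
$w\cdot S^0$&946&24247&$-8714$&$-1099$&13203&430&\\
$b^0$&0.067&1.135&$-0.946$&$-0.086$&&&\\
$\sum w^2p^0$&1613&1787&1299&1404&4171&&\\
$k$&$-1.6$&4.2&3.5&8.4&&&\\
$1/K$&1612&1781&1282&1387&&&
\end{tabular}
\caption{\label{tab:spectra} Reference spectra $S^0_{Ij}$, bump $B$,
energy-scale response $H$ and weights $w$ in 0.5\,MeV bins. The
spectra are $10^3E_ep_e\phi_I(E)$ at the bin centers, in MeV units,
where $E_e=E-1.293$\,MeV and $\phi_I$ is the exponential-polynomial
fit of Ref.~\cite{Huber11} or, for \UEight, Ref.~\cite{Mueller11}. The
lower rows give the corresponding sums for each column; $k$ and $K$
are defined in the text.}
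\end{table}

A spectral model is needed to choose an efficient weight and to
forecast the errors. We use the reference spectra of
Tab.~\ref{tab:spectra}, marked by a superscript 0, and describe the
bump by the factor
\begin{equation}
\label{eq:bump}
1+0.10\,\exp\left[-\frac{(E-5.7\,\mathrm{MeV})^2}{2\,(0.57\,\mathrm{MeV})^2}\right]\,.
\end{equation}
Applied to the reference spectrum $D_j=\sum_If_{\mathrm{DYB},I}S^0_{Ij}$
of a Daya Bay core, this factor adds the events $B_j$. They amount to
2.1\% of the total, in line with the observed
excess~\cite{Huber16,PROSPECT}.

A relative shift $\delta$ of the energy scale moves $\delta\,F$ events
across a bin edge at energy $E$, where
$F=(E-0.78\,\mathrm{MeV})\,S(E)/0.5\,\mathrm{MeV}$. Bin $j$ therefore
changes by $\delta\,H_j$ with $H_j=F_{j-1/2}-F_{j+1/2}$. For $S$ at an
edge we take, for each isotope, the geometric mean of the two adjacent
bins. The table lists $H$ for a Daya Bay core, including the
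factor~(\ref{eq:bump}).

We use non-zero weights only between 3.5 and 7.5\,MeV and maximize
$(w\cdot B)^2/\sum_jw_j^2D_j$ subject to $w\cdot D=w\cdot H=0$. With
Lagrange multipliers $\lambda_1$ and $\lambda_2$ the solution is
\begin{equation}
w_j\propto\frac{B_j-\lambda_1D_j-\lambda_2H_j}{D_j}\,.
\end{equation}
We normalize it to $w\cdot B=\sum_jD_j$ and round to integers. The
rounding causes no bias, since Eq.~(\ref{eq:est}) holds for every $w$.
The remaining energy-scale sensitivities of the reference spectra are
the entries $k_I=\partial b_I/\partial\delta$, and the bump adds about
$-0.6$ to each. Long-lived fragments and neutron-capture
isotopes~\cite{HuberJaffke} contribute almost exclusively below
3.5\,MeV, so they merely rescale $y_r$ by their fraction of the event
rate.

We quote results in terms of
\begin{equation}
x_I=g_{\mathrm{DYB},I}\,(b_I-b_I^0)\,,
\end{equation}
where the tabulated $g_{\mathrm{DYB},I}$ and $b_I^0$ are fixed
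constants. With our normalization, $x_I$ is the share of isotope $I$
in the bump seen at Daya Bay. The reference spectra only set its zero;
the measured quantity is $b_I$. If the factor~(\ref{eq:bump})
multiplies all four spectra, which we call a common bump, then
\begin{equation}
\label{eq:common}
b=(1.07,\,2.24,\,-0.10,\,0.84)\,,\qquad
x=(0.630,\,0.136,\,0.170,\,0.045)\,.
\end{equation}

\begin{table}[t]
\begin{tabular}{l|llll|llll|r|r}
&\multicolumn{4}{c|}{fission fractions $f_{rI}$}&
\multicolumn{4}{c|}{event fractions $g_{rI}$}&$N_r/10^6$&$s_r$\\
\hline
BR2  &1&0&0&0&1&0&0&0&0.297&0.0757\\
DYB  &0.586&0.076&0.288&0.05&0.6271&0.1232&0.2013&0.0484&2.188&0.0279\\
MOX3 &0.51&0.066&0.39&0.031&0.5712&0.1120&0.2854&0.0314&2.402&0.0266\\
FBTR &0.0093&0.10&0.71&0.11&0.0128&0.2093&0.6406&0.1373&0.095&0.1338\\
\hline
NEW  &0.84&0.07&0.09&0&0.8359&0.1056&0.0585&0&2.38&0.0267\\
CANDU&0.530&0.050&0.410&0.010&0.6004&0.0858&0.3035&0.0102&2.06&0.0287\\
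MOXR &0.402&0.081&0.414&0.103&0.4525&0.1382&0.3045&0.1048&2.06&0.0287
\end{tabular}
\caption{\label{tab:reactors} The reactors considered. $N_r$ is the
number of events per year in a 5\,ton detector with 40\% efficiency.
The first four, an HEU core, a Daya Bay core, a one-third MOX core and
a fast breeder, have the $f_{rI}$ and $N_r$ of Ref.~\cite{Huber16}.
The last three have the power (2800\,MW) and stand-off (25\,m) of
DYB.}
\end{table}

The reactors are listed in Tab.~\ref{tab:reactors}. If $B$ is split
among the isotopes in non-negative parts, the second moment in
Eq.~(\ref{eq:mean}) is a ratio of linear functions of these parts, and
so it is largest when one isotope has the whole bump. Its maximum over
all seven reactors is 1695, reached at BR2 with the bump in \UFive. It
is smaller for a common bump. We therefore use
\begin{equation}
s_r=\sqrt{1700/N_r}
\end{equation}
as the statistical error of $y_r$ after one year.

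%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uranium-238 versus plutonium-241}
\label{sec:pair}

We begin with the four data sets of Ref.~\cite{Huber16}. Inverting the
first four rows of $g$ gives $\hat b_{235}=y_\mathrm{BR2}$ and
\begin{equation}
\label{eq:old}
\begin{pmatrix}\hat b_{238}\\ \hat b_{239}\\ \hat b_{241}\end{pmatrix}=
\begin{pmatrix}
-11.88&16.46&2.88&-6.46\\
1.40&-7.60&5.87&1.34\\
11.49&10.39&-31.76&10.88
\end{pmatrix}
\begin{pmatrix}y_\mathrm{BR2}\\ y_\mathrm{DYB}\\ y_\mathrm{MOX3}\\ y_\mathrm{FBTR}\end{pmatrix}.
\end{equation}
The statistical errors of the four $\hat b_I$ are 0.076, 1.33, 0.34
and 1.92. These data therefore constrain all four shares at once, to
$\pm0.047$, $\pm0.164$, $\pm0.068$ and $\pm0.093$.

To decide between a bump in {\UEight} and one in {\PuOne} we use
$\hat b_{241}$ as the test statistic and call its coefficients $c_r$.
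Placing the whole bump in isotope $J$ means
$S_J=S_J^0+B/f_{\mathrm{DYB},J}$, which gives
\begin{equation}
\label{eq:hyp}
\langle y_r\rangle=
\frac{\sum_If_{rI}\,w\cdot S_I^0+13203\,\rho_r}
     {\sum_If_{rI}Y_I^0+272\,\rho_r}\,,\qquad
\rho_r=\frac{f_{rJ}}{f_{\mathrm{DYB},J}}\,.
\end{equation}
The results are shown in Tab.~\ref{tab:pair}. The two expected values
of the statistic differ by 19.5, or ten statistical standard
deviations.

\begin{table}[b]
\begin{tabular}{c|cccc|c|ccc}
&\multicolumn{4}{c|}{$\langle y_r\rangle$}&&\multicolumn{3}{c}{error of $\hat b_{241}$}\\
Bump in&BR2&DYB&MOX3&FBTR&$\langle\hat b_{241}\rangle$&statistics&reference&fractions\\
\hline
\UEight&0.067&0.970&0.789&1.278&$-0.3$&1.92&0.79&2.20\\
\PuOne &0.067&0.970&0.536&2.330&19.2&1.92&1.11&2.15
\end{tabular}
\caption{\label{tab:pair} The test of {\UEight} against {\PuOne} for
one year at each of the reactors of Ref.~\cite{Huber16}.}
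\end{table}

Both hypotheses are stated relative to the reference spectra, so here
the errors of those spectra must be included. We replace $S^0_{Ij}$ by
$S^0_{Ij}(1+\eta_{Ij})$ in Eq.~(\ref{eq:hyp}), whose denominator is
$\bar Y_r$. To first order
\begin{equation}
\delta\hat b_{241}=\sum_{I,j}\eta_{Ij}\,p^0_{Ij}\,(\alpha_Iw_j-\gamma_I)\,,\qquad
\alpha_I=\sum_rc_r\frac{f_{rI}Y_I^0}{\bar Y_r}\,,\qquad
\gamma_I=\sum_rc_r\langle y_r\rangle\frac{f_{rI}Y_I^0}{\bar Y_r}\,,
\end{equation}
and numerically
\begin{align}
\text{bump in \UEight:}\quad&\alpha=(0.20,-0.04,-0.11,0.96)\,,&
\gamma&=(-6.9,\,1.3,\,3.6,\,1.5)\,,\nonumber\\
\text{bump in \PuOne:}\quad&\alpha=(0.10,-0.11,-0.31,0.92)\,,&
\gamma&=(-2.3,\,4.3,\,12.5,\,3.2)\,.
\end{align}
The first three $\alpha_I$ differ from zero only because the bump
itself changes the total yields.

We assign to each isotope a normalization error $e_I$ and, in
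addition, an independent error $e_I$ in every bin. We take $e_I=10\%$
for \UEight, the value used in Ref.~\cite{Huber16}, and 5\% for the
others, which is generous over most of the window. All four spectra
satisfy $\sum_j(w_jp^0_{Ij})^2\le12^2$ and
$\sum_j(p^0_{Ij})^2\le0.35^2$. By the triangle inequality, the variance
due to isotope $I$ is then at most
\begin{equation}
e_I^2\left[(12|\alpha_I|+0.35|\gamma_I|)^2+(\alpha_Ib_I^0-\gamma_I)^2\right].
\end{equation}
The sum over isotopes gives the reference errors in
Tab.~\ref{tab:pair}. Together with statistics, the widths are
$\sigma_{238}=2.08$ and $\sigma_{241}=2.22$.

Following the convention of Ref.~\cite{Huber16}, we place the cut such
that hypothesis $J$ is accepted in 95\% of the experiments in which it
is true. In the Gaussian approximation the other hypothesis $J'$ is
then rejected at
\begin{equation}
Z=\frac{19.5-1.645\,\sigma_J}{\sigma_{J'}}=
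\begin{cases}7.2&\text{for }J=\text{\UEight}\,,\\
             7.6&\text{for }J=\text{\PuOne}\,,\end{cases}
\end{equation}
compared to 1.3 in Ref.~\cite{Huber16}. Our bump shape and error model
are not identical to the ones used there, and we have not repeated
that simulation. The essential difference is that we combine the four
measured spectra before any comparison with a prediction, so that three
of the four reference shapes nearly cancel.

We can also include the fission fractions. Daya Bay assigns them a
conservative relative error of 5\%~\cite{DYB25}, which we take to be
independent for each isotope and reactor. We evaluate
Eq.~(\ref{eq:bias}) with the $g$ and $b$ of each hypothesis. The
errors of $y_r$ at DYB, MOX3 and FBTR are $(0.060,0.056,0.105)$ for a
bump in {\UEight} and $(0.057,0.040,0.150)$ for a bump in \PuOne. This
gives the last column of Tab.~\ref{tab:pair}, and $Z$ is still at
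least 4.7 in both directions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Choice of reactors}

The large coefficients in Eq.~(\ref{eq:old}) show that these four
compositions are close to linearly dependent. The FBTR moreover has a
low event rate, and its use requires fast and thermal fission of
plutonium to give the same spectrum. It is better to choose thermal
reactors which bring in one isotope at a time. BR2 provides \UFive,
and a pressurized water reactor in the first three months after its
initial start-up (NEW) adds \UEight. A natural-uranium CANDU adds much
{\PuNine} with almost no \PuOne. Finally, a core partly loaded with
reactor-grade MOX (MOXR) adds \PuOne.

The CANDU and MOXR fractions are converted from the power fractions of
Ref.~\cite{Barna}. Those for NEW are a representative
estimate.\footnote{In 90 days at 2800\,MW about 260\,kg of fuel
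fissions. With 0.6 captures on {\UEight} per fission, the core holds
about 75\,kg of {\PuNine} at mid-run. A first core of 72\,t at 2.4\%
enrichment then holds about 1600\,kg of \UFive. A ratio of fission
cross sections of 2.3 gives $f_{239}/f_{235}\simeq0.11$, while
{\PuOne} is still negligible.} One year of NEW exposure means four
start-ups, or a single one observed at half the stand-off. For this
set $\hat b_{235}=y_\mathrm{BR2}$ and
\begin{equation}
\label{eq:new}
\begin{pmatrix}\hat b_{238}\\ \hat b_{239}\\ \hat b_{241}\end{pmatrix}=
\begin{pmatrix}
-7.96&11.10&-2.37&0.23\\
0.07&-2.93&4.28&-0.42\\
5.97&-6.11&-9.31&10.45
\end{pmatrix}
\begin{pmatrix}y_\mathrm{BR2}\\ y_\mathrm{NEW}\\ y_\mathrm{CANDU}\\ y_\mathrm{MOXR}\end{pmatrix}.
\end{equation}

\begin{table}[t]
\begin{tabular}{l|cccc}
&\UFive&\UEight&\PuNine&\PuOne\\
\hline
Reactors of Ref.~\cite{Huber16}, statistics&0.047&0.164&0.068&0.093\\
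\hline
BR2, NEW, CANDU, MOXR, statistics&0.047&0.083&0.029&0.030\\
\quad fission fractions&0&0.011&0.015&0.012\\
\quad total yields&0&0.014&0.012&0.001\\
\quad energy scale&0.007&0.014&0.004&0.005\\
\quad total&0.048&0.086&0.035&0.033\\
\hline
Same reactors, time optimized for each isotope&0.024&0.060&0.022&0.029\\
Lower bound, all seven reactors&0.021&0.054&0.020&0.026\\
Lower bound, HEU and ordinary LEU cores&&&0.051&0.044
\end{tabular}
\caption{\label{tab:shares} Errors of the shares $x_I$ for a total of
four years with a 5\,ton detector. The upper two blocks assume one
year per reactor. The last block contains statistical errors only.}
\end{table}

The resulting errors are given in Tab.~\ref{tab:shares}. The
systematic terms are evaluated for the common bump of
Eq.~(\ref{eq:common}), which is compatible with present
data~\cite{PROSPECT}. In this case $m_\mathrm{BR2}=0$ and
\begin{align}
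m_\mathrm{NEW}&=(-0.046,\,0.118,\,-0.072,\,0)\,,\nonumber\\
m_\mathrm{CANDU}&=(0.155,\,0.123,\,-0.277,\,0.000)\,,\\
m_\mathrm{MOXR}&=(0.099,\,0.192,\,-0.290,\,-0.002)\,.\nonumber
\end{align}
We allow 5\% for each fission fraction, the $e_J$ of
Sec.~\ref{sec:pair} for the total yields, and an independent
energy-scale error of 0.5\% at each site. To first order these add
\begin{equation}
0.05^2\sum_{r,J}c_{Ir}^2m_{rJ}^2
+\sum_Je_J^2\Big(\sum_rc_{Ir}m_{rJ}\Big)^2
+0.005^2\sum_rc_{Ir}^2k_r^2
\end{equation}
to the variance of $\hat b_I$. Here $k_r=\sum_Jg_{rJ}k_J-0.6$ equals
$-2.2$, $-1.3$, $-0.1$ and $1.2$ at the four sites. Statistics
dominates for every isotope. The {\PuNine} share of a common bump
would be 4.8 times its measurement error, with the shapes of {\UEight}
and {\PuOne} left entirely free.

The result does not hinge on a long run at a new core. With only three
months at NEW at 25\,m, the statistical errors of the last three
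shares are 0.104, 0.040 and 0.033. With DYB in place of NEW they are
0.109, 0.047 and 0.036.

We next ask whether another schedule or another analysis could do
better. Let a total of $T$ years be divided into times $t_r$. The
variance of our estimator is at most $\sum_rc_{Ir}^2s_r^2/t_r$, and
the choice $t_r\propto|c_{Ir}|s_r$ gives
\begin{equation}
\label{eq:upper}
\sigma(\hat b_I)\le\frac{L_I}{\sqrt T}\,,\qquad
L_I=\sum_r|c_{Ir}|s_r=(0.0757,\,0.974,\,0.219,\,1.183)\,.
\end{equation}
We will show that for a common bump no unbiased estimator, with any
division of the time among all seven reactors, has an error below
$0.91\,L_I/\sqrt T$. This remains true if it uses the full binned
spectra and knows the powers, fission fractions, total yields and
detector response exactly.

Let $d_j\propto(w_j-\bar w)D_j$ between 3.5 and 7.5\,MeV and $d_j=0$
elsewhere. We fix $\bar w=-0.02$ and the normalization by
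$\sum_jd_j=0$ and $w\cdot d=1$. For any four numbers $u_I$ consider
the spectra
\begin{equation}
S_{Ij}(\theta)=S_{Ij}+\theta\,u_IY_I^0d_j\,.
\end{equation}
Their total yields do not depend on $\theta$, while $b_I$ changes by
$\theta\,u_IY_I^0/Y_I$, where $Y_I/Y_I^0\le1.024$ for a common bump.
The bin counts are independent Poisson variables with means
$t_rN_r\sum_If_{rI}S_{Ij}(\theta)/\bar Y_r$. Their Fisher information
at $\theta=0$ is
\begin{equation}
\sum_rt_rN_r\frac{\big(\sum_If_{rI}Y_I^0u_I\big)^2}{\bar Y_r}
\sum_j\frac{d_j^2}{\sum_If_{rI}S_{Ij}}
\le\sum_rt_rN_rK_r\,(g_r\cdot u)^2\,,\qquad
K_r=\sum_j\frac{d_j^2}{p^0_{rj}}\,.
\end{equation}
On the right, $g_r$ has its tabulated value. The inequality holds
because the bump only adds events, so that both denominators are at
least as large as their reference values. The Cram\'er--Rao inequality
now gives, for every $u$,
\begin{equation}
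\label{eq:lower}
\sigma(\hat b_I)\ge\frac{|u_I|}{1.024\,\sqrt{T\,\max_rN_rK_r\,(g_r\cdot u)^2}}\,.
\end{equation}
Since $1/p$ is convex, $K_r\le\sum_Ig_{rI}K_I$, with the
single-isotope values $K_I$ of Tab.~\ref{tab:spectra}. Hence
$K_r\le1/1489$ for the six thermal reactors and $K_r\le1/1282$ for any
reactor.

Two choices of $u$ suffice. They are listed here with the resulting
values of $g_r\cdot u/s_r$:
\begin{equation*}
\begin{array}{c|rrrrrrr}
u&\text{BR2}&\text{NEW}&\text{CANDU}&\text{MOXR}&\text{DYB}&\text{MOX3}&\text{FBTR}\\
\hline
(0.0757,-0.974,\phantom{-}0.219,0.047)&1.00&-1.00&1.00&-1.00&-0.94&-0.07&-0.42\\
(0.0757,-0.824,-0.051,1.183)&1.00&-1.00&-1.00&1.00&-0.25&-0.99&-0.31
\end{array}
\end{equation*}
In both cases the maximum in Eq.~(\ref{eq:lower}) is at most
$1700/1489$, up to rounding. The first vector has $|u_I|=L_I$ for
\UFive, {\UEight} and \PuNine, and the second for \PuOne. Since
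$\sqrt{1489/1700}/1.024=0.914$, the claim follows. Adding the fast
reactor, or either of the other two power reactors, therefore cannot
improve any of the errors~(\ref{eq:upper}) by more than 9\%.

The same bound applies to programs at HEU and ordinary LEU cores, such
as the one proposed in Ref.~\cite{PROSPECT2}, with full use of the
fuel evolution. Each stage of the cycle then counts as a separate
reactor. Over a complete LEU cycle $f_{241}/f_{239}$ stays between
0.17 and 0.23~\cite{Fujikake}. We admit every composition in this
range with $f_{239}\le0.40$ and $N_r\le2.5\times10^6$, and choose
\begin{equation}
u=(0,\,0,\,-0.2\,Y^0_{241}/Y^0_{239},\,1)=(0,\,0,\,-0.277,\,1)\,.
\end{equation}
At an HEU core $g_r\cdot u=0$. At an LEU core $\bar Y^0_r\ge12\,000$,
and so
\begin{equation}
|g_r\cdot u|=\frac{Y^0_{241}}{\bar Y^0_r}\,|f_{241}-0.2f_{239}|\le0.0128\,.
\end{equation}
Furthermore $g_{239}\le0.307$ and $g_{241}\le0.098$, which gives
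$K_r\le1/1470$. For $T=4$, Eq.~(\ref{eq:lower}) yields
$\sigma(x_{239})\ge0.051$ and $\sigma(x_{241})\ge0.044$. Because the
uranium components of $u$ vanish, these limits hold even if both
uranium spectra are known exactly. Such a program needs more than
twelve years for \PuNine, and more than eight for \PuOne, to equal the
statistical errors which Eq.~(\ref{eq:new}) reaches in four years with
all four spectra unknown.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}

The degeneracy between {\UEight} and {\PuOne} found in
Ref.~\cite{Huber16} can be removed without new reference spectra. A
linear combination of the same four data sets separates the two
hypotheses at more than $7\,\sigma$, and at $4.7\,\sigma$ once 5\%
errors on the fission fractions are added. The method does not require
the bump to sit in one isotope. With an HEU core, a newly started
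pressurized water reactor, a CANDU and a MOX core, the same exposure
determines all four shares to between $\pm0.03$ and $\pm0.09$. The
only flux information needed is the total yields, to 5--10\%. Present
decompositions, in contrast, take two of the four shapes from a model.

These results are forecasts, and they have limits. Systematic errors
are propagated to first order. We have neglected backgrounds; at the
level reached by PROSPECT~\cite{PROSPECT} they would increase the
statistical error at the HEU core by about 30\%. Apart from the energy
scale, the detector response is assumed to be the same at all sites.
To use a measured $b_I$ as a test of a flux model, one must add the
uncertainty of that model and of the common detector response.

Finally, four years would limit the shares of {\UEight} and \PuOne,
but would not establish a bump in them if it has the same relative
size as in \UFive. By Eq.~(\ref{eq:lower}), measuring such a bump to
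one fifth of its size takes at least 16 years for {\UEight} and about
34 years for {\PuOne} with this detector and these reactors. That step
requires higher event rates or additional information about the
spectra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
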